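# Kirby calculus for null-homologous framed links in all compact oriented 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habiro and Widmer found complete sets of moves for null-homotopic framed links in a 3-manifold $M$, and for null-homologous framed links when $H_1(M)$ is torsion-free. We remove the hypothesis on $H_1(M)$, both for general null-homologous links and for algebraically split $\pm1$-framed ones. The new move inserts an explicit two-component link in a genus two handlebody. For an arbitrary normal subgroup of $\pi_1M$, we also determine exactly which families of insertion moves are complete. It follows that the earlier theorem is false in general when there is torsion, and that no calculus of bounded genus exists for deeper terms of the lower central series.

## 1. Introduction

Let $M$ be a compact, connected, oriented 3-manifold, and let $P\subset\partial M$ contain one point of each boundary component. Links are framed and considered up to isotopy. We write $M_L$ for the result of surgery on $L$ and $W_L$ for the trace of the surgery. Diffeomorphisms $M_L\to M_{L'}$ preserve orientation and are the identity on the boundary. Homology is integral unless stated otherwise.

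### Previous results

Two links are *$\delta$-equivalent* if they are related by Kirby's stabilizations and handle-slides [Ki]. A *$K_3$-move* inserts or deletes a framed knot $K$ together with a 0-framed meridian. These three moves relate any two links with diffeomorphic results of surgery [FR, Ro].

Extending [FR, GK], Habiro and Widmer characterized $\delta$-equivalence by a condition on fundamental groupoids and the vanishing of an obstruction in $H_4(\pi_1W_L)$ [HW1, Theorem 2.2]. They eliminated the obstruction for null-homotopic links [HW1, Theorem 3.1].

The strongest explicit calculus known to me is in their sequel [HW2]. For a subgroup $B\le H_1(M)$, call $L$ a *$B$-link* if the class of each component lies in $B$. Pushing chains off the surgery tori then defines a map $g_L:H_1(M_L,P)\to H_1(M,P)/B$. Consider the condition

$$(*_B)\qquad\text{there is a diffeomorphism } h:M_L\to M_{L'}\text{ with } g_{L'}h_*=g_L .$$

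A null-homologous link is *admissible* if its linking matrix is diagonal with entries $\pm1$.

**(HW-a)** [HW2, Theorems 1.1, 1.2] *Let $B$ be the torsion subgroup of $H_1(M)$. Two $B$-links satisfy $(*_B)$ if and only if they are related by stabilizations, handle-slides, $K_3$-moves with $[K]\in B$, and IHX-moves.*

**(HW-b)** [HW2, Theorem 1.4] *Suppose $H_1(M)$ is torsion-free. Two admissible links satisfy $(*_0)$ if and only if they are related by stabilizations, band-slides, pair-moves, lantern-moves and admissible IHX-moves.*

The case $M=S^3$ of (HW-b) is due to Habiro [Ha]. Both statements treat integrally null-homologous links only when $H_1(M)$ is torsion-free. The torsion case is explicitly left to future work in [HW2, §1.2], and I know of no solution in the literature.

### New results

A *pattern* is a link $J$ in an oriented handlebody $V$, together with a diffeomorphism $V_J\to V$ that is the identity on the boundary. Its *genus* is that of $V$. A *$J$-move* is a move $L\leftrightarrow L\cup e(J)$, where $e:V\to\operatorname{int}M\setminus L$ is an orientation-preserving embedding. The IHX-move comes from a pattern that is null-homologous in its handlebody.

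In §3 we associate a $2g$-component pattern $J_Y$ of genus $g+1$ to a genus $g$ Heegaard diagram of a closed oriented 3-manifold $Y$. The genus three diagram of $T^3$ gives the *$T^3$-move*. The lens space $L(n,1)$ gives the *lens move of order $n$*, whose pattern $J_n=\beta\cup c$ is as follows.

In a solid torus take the core $a$, a concentric torus $\Sigma$, and a longitude lying outside $\Sigma$. Let $\beta\subset\Sigma$ be the $(n,1)$-curve, homotopic to $a^n$ and framed by $\Sigma$. Attach a 1-handle to the solid torus. Join the core to the reversed longitude by a radial band, and reroute the part of the band outside $\Sigma$ once over the new handle. The band sum, with framing 0, is $c$.

**Theorem 1.** *Let $M$ and $B\le H_1(M)$ be arbitrary. Write*
$$H_1(M)/B\cong\mathbb Z^r\oplus\mathbb Z/n_1\oplus\dots\oplus\mathbb Z/n_s,\qquad 1<n_1\mid\dots\mid n_s .$$
*Two $B$-links satisfy $(*_B)$ if and only if they are related, through $B$-links, by stabilizations, handle-slides, $K_3$-moves, $T^3$-moves, and lens moves of orders $n_1,\dots,n_s$. The $T^3$-moves may be replaced by IHX-moves.*

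The case $B=0$ is the null-homologous calculus for every $M$. The case $B=nH_1(M)$ gives a calculus for links that are null-homologous modulo $n$.

**Theorem 2.** *For arbitrary $M$, two admissible links satisfy $(*_0)$ if and only if they are related by the five moves of (HW-b) and the admissible lens moves of §5.*

Now let $N\lhd\pi_1M$ be any normal subgroup and put $G=\pi_1M/N$. An *$N$-link* is a link whose components represent elements of $N$. The analogue of $(*_B)$ is the existence of a *compatible* diffeomorphism, defined in §2.

For a family $\mathcal F$ of patterns, *$\mathcal F$-equivalence* is generated by stabilizations, handle-slides, $K_3$-moves and $J$-moves with $J\in\mathcal F$, all through $N$-links. We call $\mathcal F$ *complete* for $(M,N)$ if any two $N$-links admitting a compatible diffeomorphism are $\mathcal F$-equivalent.

A pattern defines a closed 4-manifold $X_J=W_J\cup_\partial-(V\times I)$. Let $S_{\mathcal F}(G)\le H_4(G)$ be generated by the classes $\varphi_*[X_J]$, for $J\in\mathcal F$ and homomorphisms $\varphi:\pi_1X_J\to G$. Define a further subgroup $R(M,N)\le H_4(G)$ as follows.

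* If $M$ is closed, it consists of the products $z\times[M]$ with $z$ central in $G$.
* If $\partial M\neq\emptyset$, it consists of the obstructions $\eta(t)$ of §2, where $t:M\to M$ is a compatible product of twists along boundary-parallel tori. In particular it is zero if $\partial M$ contains no torus.

**Theorem 3.** *Suppose $\partial M$, which may be empty, contains no sphere. Then $\mathcal F$ is complete for $(M,N)$ if and only if*
$$H_4(G)=S_{\mathcal F}(G)+R(M,N).$$
*Moreover, there is a null-homotopic link $L_0$, depending only on $M$, with the following property. The $\mathcal F$-equivalence classes of $N$-links $L$ admitting a compatible diffeomorphism $M_{L_0}\to M_L$ are in bijection with $H_4(G)/(S_{\mathcal F}(G)+R(M,N))$.*

With $\mathcal F=\emptyset$, this determines exactly when the homological condition of Fenn–Rourke and Habiro–Widmer can be deleted. Nonzero obstructions were realized in [HW2, §5]. A nonzero obstruction does not by itself separate two links, because the diffeomorphism can be changed. Theorem 3 accounts for this freedom.

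**Corollary 4.** *Take $B=0$, with $r,s$ as in Theorem 1.*

1. *Suppose $\partial M$ is nonempty and all its components have genus at least two. Lens moves can be omitted from Theorem 1 if and only if $H_1(M)$ is torsion-free or cyclic.*
2. *If $M$ is closed, $s\ge2$ and $r+s\ge3$, they cannot be omitted. An example is $\#^3\mathbb{RP}^3$.*
3. *No finite family of patterns is complete for null-homologous links in all $M$.*

Let $\Gamma_k$ denote the lower central series, with $\Gamma_2$ the commutator subgroup. Surgery on $\Gamma_k\pi_1M$-links was studied in [CGO]. By Theorem 1, patterns of genus at most four suffice for $k=2$.

**Theorem 5.** *For every $k\ge3$ and every $d$, there is an $M$ such that the family of all patterns of genus at most $d$ is not complete for $(M,\Gamma_k\pi_1M)$.*

## 2. The obstruction

This section follows the strategy of [HW2, §§3–5].

If $M$ is closed, we apply the definitions below to $M$ minus an open ball. This changes none of our equivalence relations, since isotopies, bands and handlebodies can be pushed off a point. Also, any diffeomorphism $M_L\to M_{L'}$ can be isotoped to be the identity on the ball. So assume $\partial M\ne\emptyset$, fix $p_1\in P$, and put $\pi=\pi_1(M,p_1)$.

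For $h:M_L\to M_{L'}$ let
$$W_h=W_L\cup_\partial-W_{L'},$$
glued by $h$ and by the identity of $M\cup(\partial M\times I)$. For a path $\gamma$ in a surgered manifold with endpoints in $P$, let $\bar\gamma$ be a homotopic path missing the surgery tori, regarded as a path in $M$.

By van Kampen's theorem, $\pi\to\pi_1W_h$ is onto. Its kernel $N_h$ is normally generated by the components of $L$ and $L'$ and by the loops
$$\bar\gamma\cdot\overline{h\gamma}^{\,-1},\qquad \gamma\text{ a path in $M_L$ from $p_1$ to a point of }P. \tag{1}$$
Call $h$ *compatible* if $N_h\subset N$. This is the groupoid condition of [HW2, §3]. In that case $\pi\to G$ determines a map $W_h\to BG$. Let $\eta(h)\in H_4(G)$ be the image of $[W_h]$.

If $N$ is the preimage of $B\le H_1(M)$, then (1) shows that, for $B$-links, compatibility means $g_{L'}h_*=g_L$.

We use the following form of [HW1, Theorem 2.2].

**(HW-c)** [HW2, Theorem 3.3] *Two $N$-links are related by stabilizations, handle-slides and $K_3$-moves through $N$-links if and only if there is a compatible $h$ with $\eta(h)=0$.*

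For a self-diffeomorphism $\sigma$ of $Z=M_L$, form the open book
$$O_\sigma=Z\times I\,\big/\,\big\{(z,1)\sim(\sigma z,0);\ \ (z,t)\sim(z,0)\text{ for }z\in\partial Z\big\}.$$
Its fundamental group is $\pi_1Z$ modulo the loops $\gamma\cdot\sigma(\gamma)^{-1}$, with $\gamma$ as in (1). So if $\sigma$ is compatible, $O_\sigma$ maps to $BG$.

**Lemma 2.1.**

(a) *Composites and inverses of compatible diffeomorphisms are compatible, and $\eta(h'h)=\eta(h')+\eta(h)$.*

(b) *Let $L\cup e(J)$ be an $N$-link obtained by a $J$-move. Then $e$ induces a homomorphism $\varphi:\pi_1X_J\to G$. The diffeomorphism $h:M_{L\cup e(J)}\to M_L$ given by the pattern is compatible, and $\eta(h)=\varphi_*[X_J]$. For any $N$-link $L$, every homomorphism $\varphi$ arises in this way.*

(c) *For a compatible self-diffeomorphism $\sigma$, the class $\eta(\sigma)$ is, up to sign, the image of $[O_\sigma]$.*

*Proof.* (a) We have $W_{h^{-1}}=-W_h$. Given $h:M_L\to M_{L'}$ and $h':M_{L'}\to M_{L''}$, glue $W_L,W_{L'},W_{L''}$ along their common boundary. The resulting space has fundamental group $\pi/N_hN_{h'}$, so it maps to $BG$. In its homology, $[W_{h'h}]=[W_h]+[W_{h'}]$.

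(b) Since $V_J\cong V$, every loop in $V_J$ is homotopic into the boundary. So (1) gives $\pi_1X_J=\pi_1V/\langle\!\langle J\rangle\!\rangle$, and $\varphi$ is defined.

The space $T=W_L\cup_{V\times I}X_J$ therefore maps to $BG$. Both $W_L$ and $W_{L\cup e(J)}$ lie in $T$, and their inclusions define a map $W_h\to T$. Hence $h$ is compatible. The two copies of $W_L\setminus(V\times I)$ cancel, so $[W_h]$ maps to $[X_J]$.

Finally, $\pi_1V$ is free, so every homomorphism $\pi_1V\to G$ lifts to $\pi$. The lift is realized by thickening a wedge of circles disjoint from $L$.

(c) Between the two halves of $W_\sigma$ insert a cylinder $Z\times I$, pinched along $\partial Z$. Map the result to $W_L\cup_ZO_\sigma$, by the identity on both copies of $W_L$ and by the quotient map on the cylinder. The target maps to $BG$, and the two copies of $W_L$ cancel. ∎

**Proposition 2.2.** *Two $N$-links are $\mathcal F$-equivalent if and only if there is a compatible $h$ with $\eta(h)\in S_{\mathcal F}(G)$.*

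*Proof.* Necessity follows from (HW-c) and Lemma 2.1(a),(b).

Conversely, write $\eta(h)=x'-x$, where $x$ and $x'$ are sums of classes $\varphi_*[X_J]$ with $J\in\mathcal F$. Insert the patterns for $x$ into $L$ and those for $x'$ into $L'$. We obtain links $\tilde L,\tilde L'$ and compatible diffeomorphisms $f:M_{\tilde L}\to M_L$ and $f':M_{\tilde L'}\to M_{L'}$, with obstructions $x$ and $x'$. Then $\eta(f'^{-1}hf)=0$, and (HW-c) applies. ∎

**Lemma 2.3** (cf. [HW2, §5]). *Every class in $H_4(G)$ equals $\varphi_*[X_J]$ for some pattern $J$ and some $\varphi$.*

*Proof.* Represent the class by a closed connected oriented 4-manifold $X\to BG$. Remove a regular neighbourhood $V\times I$ of a wedge of circles generating $\pi_1X$. What remains is a cobordism from $V$ to $V$, a product over $\partial V$, and both ends are $\pi_1$-surjective. Decompose it into handles of indices 1, 2 and 3.

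Close the core of each 1-handle, by an arc in the bottom collar, to a circle that is null-homotopic in the cobordism. Surgery on this circle replaces the 1-handle by a 2-handle. Treat the 3-handles in the same way, as 1-handles attached to the top. The cobordism is now $W_J$ for a pattern $J$. The surgeries changed neither $\pi_1X$ nor the class in $H_4(G)$. ∎

## 3. The pattern associated with a Heegaard diagram

Let $U$ be a genus $g$ handlebody with boundary $\Sigma$. Let $\beta=\beta_1\cup\dots\cup\beta_g\subset\Sigma$ be disjoint curves with connected complement. Let $Y$ be obtained from $U$ by attaching 2-handles along $\beta$ and then a ball.

Let $V$ be $U\cup(\Sigma\times[0,2])$ with one 1-handle attached to $\Sigma\times\{2\}$. Identify $\Sigma$ with $\Sigma\times\{0\}$, and extend the collar into $U$ as $\Sigma\times[-1,2]$. Frame $\beta\subset V$ by $\Sigma$.

Choose a disc $\Delta\subset\Sigma\setminus\beta$ and disjoint arcs $y_1,\dots,y_g\subset\Sigma$ with endpoints in $\operatorname{int}\Delta$, such that $y_i$ crosses $\beta_i$ once and misses the other $\beta_j$. The curves
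$$m_i=\partial(y_i\times[-1,1]),$$
framed by the discs they bound, form a system $m$ of 0-framed meridians of $\beta$. The upper halves of their vertical sides lie in the tube $Q=\Delta\times[0,1]$.

Pick $x\in\operatorname{int}\Delta$ off the arcs, with $p=(x,2)\in\partial V$. Choose a new embedding $\iota:Q\to\operatorname{int}V$ such that:

* $\iota$ is the inclusion near $\Delta\times\{0,1\}$;
* $\iota(\Delta\times(0,1))$ misses $U$, the arcs $y_i\times\{1\}$, and the segment $\{x\}\times[1,2]$;
* the new tube runs exactly once over the 1-handle.

Let $c$ be obtained from $m$ by replacing $m\cap Q$ with $\iota(m\cap Q)$, carrying the framing along. Define
$$J_Y=\beta\cup c .$$
Any choices will do, and we fix them once and for all. Taking $g=1$, $\beta$ the $(n,1)$-curve, and $y_1$ a longitude cut open in $\Delta$ gives the link $J_n$ of the introduction.

**Proposition 3.1.** *The link $J=J_Y$ is a pattern. There is an isomorphism $\pi_1X_J\cong\pi_1Y\times\mathbb Z$ under which $[X_J]$ and $\pm[Y\times S^1]$ have the same image in $H_4(\pi_1Y\times\mathbb Z)$.*

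*Proof.* **Step 1: surgery on $\beta$.** Put $Z=V_\beta$. Since $\beta$ has the surface framing, the planar surface $\Sigma\setminus\nu(\beta)$ is capped off by meridian discs of the surgery tori to a sphere $S\subset Z$. One side of $S$ is $U$ with 2-handles attached along $\beta$, which is a punctured copy $Y_0$ of $Y$. Filling the other side with a ball $D$ gives a handlebody $V'$. Thus
$$Z=(V'\setminus\operatorname{int}D)\cup_SY_0 .$$

**Step 2: sliding the summand $Y$.** The union $D\cup_\Delta Q$ is a ball. It has two embeddings in $V'$, the inclusion and $\mathrm{id}_D\cup\iota$, which agree near the top disc $\Delta\times\{1\}$. Shrink the ball within itself into that neighbourhood, keeping a smaller neighbourhood of the top disc fixed. Doing this in the first embedding and undoing it in the second gives an isotopy between the two.

The moving part of this isotopy misses the arcs $y_i\times\{1\}$ and the segment $\{x\}\times[1,2]$. Extend it to an ambient isotopy $\sigma_t$ of $V'$ that is fixed near these arcs, this segment and $\partial V'$. Then $\sigma_1|_D=\mathrm{id}$ and $\sigma_1|_Q=\iota$.

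Define $\sigma:Z\to Z$ to be $\sigma_1$ outside $Y_0$ and the identity on $Y_0$. By construction $\sigma(m)=c$ as framed links. Hence, relative to the boundary,
$$V_J=Z_c\cong Z_m=V_{\beta\cup m}\cong V .$$
This makes $J$ a pattern.

The handles attached to $Z$ along $m$ are dual to the handles of $W_\beta$, so their trace is $W_\beta$ turned upside down. Therefore $W_J$ is the union of $W_\beta$ and $-W_\beta$, glued along $Z$ by $\sigma^{-1}$. Adding $V\times I$ identifies the remaining parts of their boundaries. So $X_J\cong W_{\sigma^{-1}}=-W_\sigma$.

**Step 3: the fundamental group.** Let $\alpha$ be the vertical path from $p$ to $(x,0)$, and put $b=\sigma(\alpha)\alpha^{-1}$. The loop $b$ runs once over the 1-handle. Using $\alpha$ as base path for $U$ and $Y_0$, we get
$$\pi_1V=\pi_1U*\langle b\rangle,\qquad \pi_1W_\beta=\pi_1Y*\langle b\rangle,\qquad \pi_1Z=\pi_1V'*\pi_1Y .$$
The automorphism $\sigma_*$ is the identity on $\pi_1V'$ and conjugation by $b$ on $\pi_1Y$. By (1),
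$$\pi_1W_\sigma=\pi_1Y\times\langle b\rangle=:\Pi .$$

**Step 4: the fundamental class.** By Lemma 2.1(c), it suffices to compute the image of $[O_\sigma]$ in $H_4(\Pi)$. Attach $D\times S^1$ to $O_\sigma$ along $S\times S^1$. This does not change $\pi_1$, and it produces the space
$$O_{\sigma_1}\cup_{D\times S^1}(Y\times S^1).$$
In this space $[O_\sigma]=[O_{\sigma_1}]\pm[Y\times S^1]$.

Since $\sigma_1$ is isotopic to the identity relative to the boundary, $\pi_1O_{\sigma_1}=\pi_1V'$ is free. So $[O_{\sigma_1}]$ maps to zero in $H_4(\Pi)$. The square $\alpha\times I$ shows that the circle factor of $Y\times S^1$ represents $b$. Hence $\pi_1(Y\times S^1)\to\Pi$ is the evident isomorphism. ∎

## 4. Proof of Theorem 1

The following elementary computation identifies the generators we need.

**Proposition 4.1.** *Let $A=\mathbb Z^r\oplus\bigoplus_{i=1}^s\mathbb Z/n_i$ with $1<n_1\mid\dots\mid n_s$. Then $H_4(A)$ is generated by images of $[T^4]$ and of the classes $[L(n_i,1)\times S^1]$. Its quotient by the subgroup generated by all images of $[T^4]$ is*
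$$\bigoplus_{i=1}^s(\mathbb Z/n_i)^{(s-i+1)(r+s-i)}. \tag{2}$$

*Proof.* Write $A=C_1\times\dots\times C_{s+r}$, with $C_i=\mathbb Z/n_i$ for $i\le s$ and $C_i=\mathbb Z$ otherwise. The standard chain complex of $BC_i$ has generators $1,x_i$ in degrees $0,1$. For $i\le s$ it has further generators $y_i,z_i,w_i,\dots$ in degrees $2,3,4,\dots$, with $\partial y_i=n_ix_i$ and $\partial w_i=n_iz_i$. The generators of odd degree are cycles.

The tensor product of these complexes computes $H_*(A)$. It splits according to the set of indices occurring in a monomial. For $i<j\le s$ put
$$t_{ij}=x_iy_j+(n_j/n_i)\,y_ix_j .$$
This is a cycle, and $\partial(y_iy_j)=n_it_{ij}$. The degree four homology of the summands is as follows.

* *One index.* It is zero.
* *Two indices $i<j$.* The cycles have basis $z_ix_j$ (if $i\le s$) and $x_iz_j$ (if $j\le s$). Each contributes $\mathbb Z/n_i$.
* *Three indices $i<j<k$.* The cycles have basis $t_{ij}x_k$ (if $j\le s$) and $t_{ik}x_j$ (if $k\le s$). Up to sign, the boundaries of $y_iy_jx_k$ and $y_ix_jy_k$ are $n_i$ times these. The boundary of $x_iy_jy_k$ is divisible by $n_i$. So each basis element contributes $\mathbb Z/n_i$.
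* *Four indices.* It is generated by $x_ix_jx_kx_l$.

An image of $[T^4]$ is a Pontryagin product of four classes of degree one, and this product is multilinear and alternating. So these images generate exactly the four-index summands. With $u=s-i$, the number of remaining generators with least index $i$ is
$$(2u+r)+u(u-1)+ur=(u+1)(u+r).$$
This proves (2).

Each remaining generator is the product of a circle with some $z_i$ or $t_{ij}$. The class $[L(n,1)]$ generates $H_3(\mathbb Z/n)$. It therefore suffices to show, for $i<j\le s$, that $H_3(C_i\times C_j)$ is generated by the third homology of three cyclic subgroups: $C_i$, $C_j$, and $C'=\langle(1,n_j/n_i)\rangle\cong\mathbb Z/n_i$.

For finite groups, $H^4(-;\mathbb Z)$ is naturally the Pontryagin dual of $H_3$. So we must show that restriction to these three subgroups is injective on $H^4$. Let $\mu,\nu\in H^2$ correspond to the standard characters of $C_i$ and $C_j$. By the Künneth formula,
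$$H^4(C_i\times C_j)=(\mathbb Z/n_i)\mu^2\oplus(\mathbb Z/n_i)\mu\nu\oplus(\mathbb Z/n_j)\nu^2 .$$
A class vanishing on $C_i$ and $C_j$ is a multiple of $\mu\nu$. Both $\mu$ and $\nu$ restrict to a generator of $H^2(C')$, so $\mu\nu$ restricts to a generator of $H^4(C')=\mathbb Z/n_i$. This proves injectivity. ∎

*Proof of Theorem 1.* Let $N$ be the preimage of $B$, so that $G=H_1(M)/B$. Let $\mathcal F=\{J_{T^3},J_{n_1},\dots,J_{n_s}\}$. Propositions 3.1 and 4.1 give $S_{\mathcal F}(G)=H_4(G)$. Now apply Proposition 2.2.

For the last assertion, note that $J_{T^3}$ is null-homologous in its genus four handlebody, because $H_1(X_{J_{T^3}})=\mathbb Z^4$. Inside its handlebody, any null-homologous pattern and the empty link satisfy $(*_0)$, by Lemma 2.1(b). So by (HW-a), a $T^3$-move is a composite of IHX-moves, stabilizations, handle-slides and null-homologous $K_3$-moves. By the part of Theorem 1 just proved, applied in a handlebody, the same holds with the roles of the two moves exchanged. ∎

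## 5. Admissible links

### Admissible lens moves

Let $L$ be admissible. Embed the handlebody $V$ of $J_n=\beta\cup c$ in $M\setminus L$ so that its core curve $a$ satisfies
$$n[a]=0\in H_1(M),\qquad \operatorname{lk}(a,L_i)=0\ \text{ for every component }L_i\text{ of }L .$$
The second condition can always be arranged by passing the handle containing $a$ through $L$. This does not change the map $\pi_1V\to\pi$.

The two strands in the tube $Q$ are oppositely oriented, so a saddle move cancels them. Thus $c$ and the meridian $m$ are framed cobordant, in $V\setminus\beta$, to the same link. It follows that $c$ is null-homologous in $V$, has framing 0, and links $\beta$ once. So $\beta\cup c$ is algebraically unlinked from $L$, and its linking matrix is
$$\begin{pmatrix}f&1\\1&0\end{pmatrix}$$
for some integer $f$. Slide $\beta$ over $c$ until $f\in\{0,1\}$, and then proceed as follows, always inside $V$.

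* If $f=1$, slide to the basis $(\beta,\ c-\beta)$. The linking matrix becomes $\operatorname{diag}(1,-1)$.
* If $f=0$, add a $+1$-framed unknot $u$ and slide to the basis $(u+\beta,\ u-c,\ u+\beta-c)$. The linking matrix becomes $\operatorname{diag}(1,1,-1)$.

An *admissible lens move* inserts or deletes the resulting link.

### Proof of Theorem 2

Each of the listed moves is a composite of stabilizations, handle-slides, $K_3$-moves and pattern moves through null-homologous links. So $(*_0)$ is necessary.

For sufficiency, write $\approx$ for the equivalence relation generated by the five moves of (HW-b). Choose a handlebody $V_0\subset\operatorname{int}M$ from which $M$ is obtained by attaching 2-handles, 3-handles and a boundary collar. We use three observations.

(i) A knot, band or handlebody can be isotoped into $V_0$ while a link already in $V_0$ stays fixed. If the knot is null-homologous in $M$, it can also be made null-homologous in $V_0$. Indeed, the kernel of $H_1(V_0)\to H_1(M)$ is generated by the attaching curves of the 2-handles, and isotoping the knot across a 2-handle adds or subtracts such a curve.

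(ii) Null-homologous links in $V_0$ have the same linking matrices in $V_0$ and in $M$. So, by (HW-b) for $V_0$, admissible links in $V_0$ that satisfy $(*_0)$ there are $\approx$-equivalent in $M$.

(iii) Call a null-homologous link *unimodular* if its linking matrix is. A unimodular link, in $V_0$ or in $M$, is $\delta$-equivalent there to an admissible link. This is because two stabilizations make its form odd and indefinite, hence diagonalizable, and changes of basis are realized by slides.

**Claim.** *If admissible links $L,L'\subset M$ are $\delta$-equivalent, then $L\approx L'$.*

After stabilizing both links, we may assume that they are related by handle-slides alone. By (i), isotope $L$ to a null-homologous link in $V_0$. Perform the slides in turn, pushing each band into $V_0$. The final link is isotopic in $M$ to $L'$. It is admissible in $V_0$ and $\delta$-equivalent there to $L$. Now (ii) proves the claim.

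By (iii) and the claim, a unimodular link $L$ determines a $\approx$-class $\langle L\rangle$, namely that of any admissible link $\delta$-equivalent to $L$.

Suppose $L_2$ is obtained from a null-homologous link $L_1$ by inserting a null-homologous $K_3$-pair or a copy of $J_{T^3}$. By (i), we may assume that the move takes place in $V_0$, between links that are null-homologous in $V_0$. Then $L_1$ and $L_2$ satisfy $(*_0)$ in $V_0$.

The cokernel of the linking matrix of $L_i$ is the kernel of $H_1((V_0)_{L_i})\to H_1(V_0)$. So $L_1$ is unimodular if and only if $L_2$ is. In that case (iii) and (ii) give $\langle L_1\rangle=\langle L_2\rangle$. We conclude that $\{J_{T^3}\}$-equivalent admissible links are $\approx$-equivalent.

Finally, let admissible links $L,L'$ satisfy $(*_0)$ by means of $h$. By Proposition 4.1, $\eta(h)$ is a combination of classes of lens patterns and images of $[T^4]$. Cancel the former as in the proof of Proposition 2.2, using admissible lens moves on $L$ and $L'$. By (HW-c), the extra slides and stabilizations in these moves contribute nothing to the obstruction. The resulting admissible links are $\{J_{T^3}\}$-equivalent by Proposition 2.2, hence $\approx$-equivalent. ∎

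## 6. Which moves are needed

In this section $\partial M$ contains no sphere. *Hyperbolic* means that, after the boundary tori are removed, the manifold has a complete finite-volume hyperbolic metric with totally geodesic boundary. Removing symmetries by drilling and filling, as in the next lemma, is a known technique; compare [Ko].

**Lemma 6.1.** *There is a null-homotopic link $L_0\subset M$ such that $Z=M_{L_0}$ is hyperbolic and, if $\partial M$ is empty or consists of tori, $Z$ has no nontrivial orientation-preserving isometry.*

*Proof.* By Myers [My, Theorem 1.1] and Thurston's hyperbolization theorem, every knot in a compact oriented 3-manifold without boundary spheres is homotopic to a knot with hyperbolic exterior. Choose such a knot $K\subset M$ that is null-homotopic, and give it a large framing $n$. By the hyperbolic Dehn surgery theorem, applied to the double if there is geodesic boundary, $Z_1=M_K$ is hyperbolic. If $\partial M$ has a component of genus at least two, we are done.

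Otherwise $\Lambda=\pi_1Z_1$ is a lattice in $\mathrm{PSL}_2\mathbb C$. Its normalizer $\hat\Lambda$ is also a lattice, and is hyperbolic relative to its cusp subgroups. The kernel $\Lambda'$ of $\Lambda\to\pi_1M$ is nontrivial, since the meridian of $K$ has order $n$ in $H_1(Z_1)$. Being normal in $\Lambda$, it has full limit set. So it is non-elementary, contains loxodromic elements, and normalizes no nontrivial finite subgroup of $\hat\Lambda$.

By [AMO, Lemma 3.8] (see [MO, Lemma 3.2]), such a subgroup contains a loxodromic element $\gamma$ whose maximal elementary subgroup in $\hat\Lambda$ is $\langle\gamma\rangle$. In particular,
$$g\in\hat\Lambda,\quad g\gamma g^{-1}=\gamma^{\pm1}\quad\Longrightarrow\quad g\in\Lambda. \tag{3}$$

Represent $\gamma$ by a knot $K'\subset Z_1$ with hyperbolic exterior, disjoint from the surgery torus. Then $K'$ is null-homotopic in $M$. Give it a large framing and put $L_0=K\cup K'$. Then $Z$ is hyperbolic, and the core of the new surgery torus is its unique shortest closed geodesic.

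The isometry group of $Z$ is finite. Suppose it contains an orientation-preserving element $\psi$ of prime order $p$. Then $\psi$ preserves a tube about that geodesic, and acts on the flat boundary torus of the tube by a map $x\mapsto\pm x+x_0$. Such a map extends periodically over every Dehn filling, preserving the core. So we obtain an orientation-preserving diffeomorphism $\psi'$ of $\operatorname{int}Z_1$, of order $p$, preserving $K'$.

By Mostow–Prasad rigidity, $\psi'$ acts on $\Lambda$ as conjugation by an element of $\hat\Lambda$. It preserves the conjugacy class of $\gamma$ up to inversion, so by (3) this action is inner. Hence $\psi'$ has a lift $\tilde\psi$ to $\mathbb H^3$ commuting with $\Lambda$. Since $\Lambda$ has trivial centre, $\tilde\psi^p=1$.

By Smith theory, the fixed set of $\tilde\psi$ is a nonempty $\mathbb Z/p$-acyclic 1-manifold, that is, a line. The group $\Lambda$ acts freely and properly on this line. This is impossible, because $\Lambda$ is not cyclic. ∎

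### Proof of Theorem 3

For an $N$-link $L$, let $\tau(L)\le H_4(G)$ be the group of obstructions of compatible self-diffeomorphisms of $M_L$. Consider the $N$-links $L'$ that admit a compatible $h:M_L\to M_{L'}$.

If $h':M_L\to M_{L'}$ and $h'':M_L\to M_{L''}$ are compatible, then the obstructions of all compatible diffeomorphisms $M_{L'}\to M_{L''}$ form the coset $\eta(h'')-\eta(h')+\tau(L)$. So by Proposition 2.2, the assignment $L'\mapsto\eta(h)$ is a well-defined injection from the set of $\mathcal F$-equivalence classes of such links to
$$H_4(G)/(S_{\mathcal F}(G)+\tau(L)).$$
It is onto by Lemmas 2.3 and 2.1(b). It therefore suffices to prove that $R(M,N)\subset\tau(L)$ for every $L$, with equality for the link $L_0$ of Lemma 6.1.

**The inclusion, when $\partial M\ne\emptyset$.** A product $t$ of boundary twists is supported in a collar disjoint from $L$, so it also defines a diffeomorphism $t_L$ of $M_L$. The manifold $W_{t_L}$ is obtained from $W_t$ by surgery on the circles of $L$. These circles lie in $N$. Hence $t_L$ is compatible exactly when $t$ is, and then $\eta(t_L)=\eta(t)$.

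**The inclusion, when $M$ is closed.** Put $Z=M_L$. Push the deleted ball around a loop $\gamma\in\pi_1Z$. The resulting diffeomorphism $t$ of the punctured manifold acts on $\pi_1Z$ by conjugation by $\gamma^{\pm1}$. Since $\pi_1Z\to G$ is onto, $t$ is compatible exactly when the image $z$ of $\gamma$ is central, and every central $z$ occurs.

The open book $O_t$ is obtained from $S^1\times Z$ by surgery on the circle traced by the ball. This circle dies in $G$, so the factor $S^1$ maps to $z^{\pm1}$. By Lemma 2.1(c), $\eta(t)=\pm z\times[Z]$. Finally, $[Z]=[M]$ in $H_3(G)$, because the cobordism $W_L$ maps to $BG$.

**Equality for $L_0$.** Let $h$ be a compatible self-diffeomorphism of $Z=M_{L_0}$, punctured if $M$ is closed. We claim that $h=t\,h_0$, where $t$ is a product of boundary twists (or a push of the ball) and $h_0$ fixes every homotopy class of paths with endpoints in $P$.

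Take $p_1$ on a boundary component of largest genus. By Mostow–Prasad rigidity, applied to the double if there is geodesic boundary, $h_*$ acts on $\pi_1Z\subset\mathrm{PSL}_2\mathbb C$ as conjugation by some $g\in\mathrm{PSL}_2\mathbb C$.

* If there is geodesic boundary, $g$ centralizes a non-elementary group, so $g=1$.
* If $Z$ is closed, then $g\in\pi_1Z$ by Lemma 6.1. We cancel it by a push.
* Otherwise $g\in\pi_1Z$ by Lemma 6.1, and $g$ centralizes the cusp group at $p_1$. So it lies in that group, and we cancel it by a twist along that torus.

Now $h_*$ is the identity on $\pi_1Z$. Let $\gamma$ be a path from $p_1$ to the point of $P$ on another boundary component $F$. The loop $h(\gamma)\gamma^{-1}$ centralizes $\gamma\,\pi_1F\,\gamma^{-1}$. If $F$ has genus at least two, this loop is trivial. If $F$ is a torus, the loop lies in $\gamma\,\pi_1F\,\gamma^{-1}$, and a twist along $F$ cancels it. That twist affects neither $\pi_1Z$ nor the paths to the other components. This proves the claim.

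Since $L_0$ is null-homotopic, (1) gives $N_{h_0}=1$. So $h_0$ is compatible, and $\eta(h_0)$ comes from $H_4(\pi_1M)$, which is zero by [HW1, Lemma 3.3]. Hence $t$ is compatible, and $\eta(h)=\eta(t)\in R(M,N)$. ∎

### Proof of Corollary 4

Here $G=H_1(M)$. For $\mathcal F=\{J_{T^3}\}$, the group $H_4(G)/S_{\mathcal F}(G)$ is (2).

(1) In this case $R(M,N)=0$. The group (2) vanishes exactly when $s=0$ or $(r,s)=(0,1)$.

(2) The group $R(M,N)$ is generated by $r+s$ elements. The group (2) needs at least $s(r+s-1)>r+s$ generators.

(3) Given a finite family $\mathcal F$, choose a prime $p$ such that no $H_1(X_J)$, $J\in\mathcal F$, has $p$-torsion. Let $M$ be the connected sum of $L(p,1)$ and a genus two handlebody. Then $G=\mathbb Z^2\oplus\mathbb Z/p$ and $R(M,N)=0$.

Let $t,u\in H^1(G;\mathbb Z/p)$ be dual to a factor $\mathbb Z$ and to the factor $\mathbb Z/p$. The class $t\cup u\cup\mathrm{Bock}(u)$ is nonzero on $[S^1\times L(p,1)]$. It vanishes on $S_{\mathcal F}(G)$, because the Bockstein is zero on each $H^1(X_J;\mathbb Z/p)$. So $\mathcal F$ is not complete, by Theorem 3. ∎

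## 7. Proof of Theorem 5

All vector spaces and Lie algebras in this section are rational. The construction is modelled on Sullivan's realization of 3-forms by 3-manifolds [Su].

**A Lie algebra.** Choose $g$ with $2g>d$. Let $E_0$ have basis $a_1,b_1,\dots,a_g,b_g$, and put $\omega_0=\sum a_i\wedge b_i$. Let $E_1=E_0\oplus\langle u,v\rangle$. Let $\rho_1,\dots,\rho_{4g+2}\in\bigwedge^2E_1$ be the elements
$$\omega_0,\qquad u\wedge v,\qquad x\wedge u,\quad x\wedge v\quad(x\text{ a basis vector of }E_0).$$
Put
$$E=E_1\oplus\langle e_1,\dots,e_{4g+2}\rangle,\qquad w=\sum_j e_j\wedge\rho_j\in{\textstyle\bigwedge^3}E .$$
Let $C\subset\bigwedge^2E$ be the space of contractions of $w$ with covectors. It is spanned by the $\rho_j$ and by some elements of $\langle e_1,\dots,e_{4g+2}\rangle\wedge E_1$.

Let $\mathfrak L$ be the free Lie algebra on $E$, so that $\mathfrak L_2=\bigwedge^2E$. Let $\mathfrak g$ be its quotient by the ideal generated by $C$ and $\mathfrak L_{\ge k}$.

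**Lemma 7.1.** *The space $H_4(\mathfrak g)$ is not spanned by the images of the spaces $H_4(\mathfrak k)$, where $\mathfrak k$ ranges over subalgebras with at most $d$ generators.*

*Proof.* The relations $\rho_j$ show that $\omega_0\wedge u\wedge v$ is a Chevalley–Eilenberg cycle of $\mathfrak g$. The cocycle $\xi=a_1^*\wedge b_1^*\wedge u^*\wedge v^*$ is nonzero on it. We show that $\xi$ restricts to zero in each $H^4(\mathfrak k)$.

Since $k\ge3$, killing $u$, $v$ and the $e_j$ defines a map from $\mathfrak g$ to the two-step nilpotent Lie algebra $E_0\oplus\bigl(\bigwedge^2E_0/\langle\omega_0\rangle\bigr)$. Hence the image in $\bigwedge^2E_0$ of any 2-cycle of $\mathfrak k$ is a multiple of $\omega_0$.

This image also lies in the exterior square of a subspace of dimension at most $d<2g$. Since $\omega_0$ has rank $2g$, the image is zero. Thus $a_1^*\wedge b_1^*$ vanishes in $H^2(\mathfrak k)$, and so $\xi$ vanishes in $H^4(\mathfrak k)$. ∎

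**Lemma 7.2.** *There is a closed oriented 3-manifold $M_0$ such that $G_0=\pi_1M_0/\Gamma_k$ has Malcev Lie algebra $\mathfrak g$.*

*Proof.* The dimension of $E$ is $6g+4$. Identify $E$ with $H_1(\Sigma;\mathbb Q)$, where $\Sigma$ has genus $3g+2$ and one boundary component. Let $F=\pi_1\Sigma$, and let $\omega\in\mathfrak L_2$ be the symplectic element.

Define a derivation $D$ of $\mathfrak L$ by sending $x\in E$ to the contraction of $w$ with the covector dual to $x$ under the intersection form. Then $D(E)=C$. The Jacobi identity gives $D\omega=0$.

A symplectic expansion [Ma, Lemma 2.16] identifies the Malcev Lie algebra of $F/\Gamma_{k+1}$ with $\mathfrak L/\mathfrak L_{>k}$, so that the logarithm of the boundary loop is $\pm\omega$. For each generator $x$ of $F$, the Malcev coordinates of $\exp(\pm mD)(x)$ are rational polynomials in $m$ that are integral at $m=0$. So for sufficiently divisible $m>0$, the map $\phi=\exp(mD)$ is an automorphism of $F/\Gamma_{k+1}$. It fixes the boundary loop.

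By [GL, Theorem 3], the reduction modulo $\Gamma_k$ of any such automorphism is induced by a homology cylinder over $\Sigma$. Identify the top and bottom of this cylinder to obtain a closed manifold $M_0$. Then $G_0$ is the quotient of $F/\Gamma_k$ by the relations $\phi(x)=x$.

The Malcev Lie algebra of $G_0$ is therefore the quotient of $\mathfrak L/\mathfrak L_{\ge k}$ by the ideal generated by the image of $\exp(mD)-1$. This operator is $D$ composed with an invertible operator, so it has the same image as $D$. Since $D$ is a derivation, the ideal is generated by $D(E)=C$. ∎

Let $M$ be the connected sum of $M_0$ and a genus two handlebody, and let $N=\Gamma_k\pi_1M$. Then $R(M,N)=0$, and $G=\pi_1M/N$ retracts onto $G_0$.

Suppose the patterns of genus at most $d$ were complete. For such a pattern, $\pi_1X_J$ has at most $d$ generators. By Theorem 3, $H_4(G)$ would be generated by classes coming from subgroups with at most $d$ generators. By the retraction, so would $H_4(G_0)$. The rational homology of a finitely generated nilpotent group is naturally that of its Malcev Lie algebra [Pi], so this contradicts Lemma 7.1. ∎

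## References

[AMO] G. Arzhantseva, A. Minasyan, D. Osin, *The SQ-universality and residual properties of relatively hyperbolic groups*, J. Algebra 315 (2007).

[CGO] T. Cochran, A. Gerges, K. Orr, *Dehn surgery equivalence relations on 3-manifolds*, Math. Proc. Cambridge Philos. Soc. 131 (2001).

[FR] R. Fenn, C. Rourke, *On Kirby's calculus of links*, Topology 18 (1979).

[GK] S. Garoufalidis, A. Kricker, *A surgery view of boundary links*, Math. Ann. 327 (2003).

[GL] S. Garoufalidis, J. Levine, *Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism*, Proc. Sympos. Pure Math. 73 (2005); arXiv:math/9904106.

[Ha] K. Habiro, *Refined Kirby calculus for integral homology spheres*, Geom. Topol. 10 (2006).

[HW1] K. Habiro, T. Widmer, *On Kirby calculus for null-homotopic framed links in 3-manifolds*, Algebr. Geom. Topol. 14 (2014); arXiv:1302.0612.

[HW2] K. Habiro, T. Widmer, *Kirby calculus for null-homologous framed links in 3-manifolds*, J. Topol. 10 (2017); arXiv:1404.0282.

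[Ki] R. Kirby, *A calculus for framed links in $S^3$*, Invent. Math. 45 (1978).

[Ko] S. Kojima, *Isometry transformations of hyperbolic 3-manifolds*, Topology Appl. 29 (1988).

[Ma] G. Massuyeau, *Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant*, Bull. Soc. Math. France 140 (2012); arXiv:0809.4629.

[MO] A. Minasyan, D. Osin, *Normal automorphisms of relatively hyperbolic groups*, Trans. Amer. Math. Soc. 362 (2010); arXiv:0809.2408.

[My] R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Topology Appl. 49 (1993).

[Pi] P. F. Pickel, *Rational cohomology of nilpotent groups and Lie algebras*, Comm. Algebra 6 (1978).

[Ro] J. Roberts, *Kirby calculus in manifolds with boundary*, Turkish J. Math. 21 (1997).

[Su] D. Sullivan, *On the intersection ring of compact three manifolds*, Topology 14 (1975).
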